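# Deciding Connectivity and Fragments of MSO on Cayley Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-order theory of a Cayley graph is decidable exactly when the word problem of the group is, whereas the monadic second-order theory is decidable only for virtually free groups. We determine what happens when first-order logic can also test connectivity after the deletion of finitely many vertices. Even if we further allow quantification over all sets of bounded torso treewidth, the resulting theory is Turing equivalent to the evaluation of connectivity atoms. For accessible groups, and hence for all finitely presented groups, it is Turing equivalent to the word problem. Accessibility cannot be dropped: we construct a finitely generated group with decidable word problem for which no algorithm decides whether a finite set separates two vertices of the Cayley graph.

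## 1 Introduction

**Logic on Cayley graphs.** Let $\Gamma$ be a finitely generated group. Its word problem asks whether a given walk in the Cayley graph is closed, and a solution lets us draw any ball of this graph. A basic task in the model theory of infinite graphs is to find out which global properties can be decided from this local information. For first-order logic (FO) and monadic second-order logic (MSO), the answer is known.

**Proposition 1** (Muller and Schupp [13]; Kuske and Lohrey [9]). *The FO theory of a Cayley graph of $\Gamma$ is decidable if and only if $\Gamma$ has a decidable word problem. The MSO theory is decidable if and only if $\Gamma$ is virtually free.*

Thus FO, which expresses only local properties, is decidable whenever it could be, while MSO already fails on $\mathbb Z^2$. Adding reachability along regular expressions to FO does not give a general result either. It expresses membership in finitely generated subgroups, which is undecidable in $F_2\times F_2$ [12].

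**Logics between FO and MSO.** Other intermediate logics have been developed for finite graphs. *Separator logic* [1, 18] extends FO by atoms $\mathsf{conn}(x,y;z_1,\dots,z_k)$, stating that some path from $x$ to $y$ avoids $z_1,\dots,z_k$. Pilipczuk et al. [14] analyzed it using decompositions into *unbreakable* parts, that is, parts that no small separator splits into two large pieces.

Sau et al. [17] studied set quantifiers restricted to sets of bounded *torso treewidth*, a parameter from [7, 8]. They showed that in an unbreakable finite graph, such sets have bounded size.

We write $\mathcal L$ for the logic with both connectivity atoms and these set quantifiers. On graphs of finite treewidth, which include the Cayley graphs of virtually free groups [9], it is as expressive as MSO. It can quantify over infinite sets in other groups too. An example in $\mathbb Z^2*\mathbb Z$ is any set of elements whose normal forms take their syllables from a fixed finite set.

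**The separation problem.** For a Cayley graph $G$, let $\mathsf{Sep}(G)$ be the problem of evaluating $\mathsf{conn}(x,y;z_1,\dots,z_k)$, where the vertices are given as words and $k$ is part of the input. A positive answer is witnessed by a path. A negative answer has no evident witness, since the two sides might meet arbitrarily far away.

Carrasco-Vargas, Delle Rose, and Rojas [2] studied this difficulty for connected, locally finite graphs with computable neighborhoods. If such a graph has finitely many ends, they show that one can count the infinite components left by a finite deletion. This suffices to decide connectivity. Their result leaves the following question, which to our knowledge has not been answered.

> Does a decidable word problem imply a decidable separation problem?

**Our results.** We first show that the separation problem is the only obstacle to deciding all of $\mathcal L$. The *rank* of a sentence is the least $k\ge1$ such that its connectivity atoms delete at most $k$ vertices and its set quantifiers have treewidth bounds smaller than $k$.

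**Theorem 2.** *Let $G$ be a Cayley graph of a finitely generated group $\Gamma$.*

1. *The $\mathcal L$-theory of $G$ is Turing equivalent to $\mathsf{Sep}(G)$.*
2. *For each fixed $k$, its restriction to sentences of rank at most $k$ is Turing equivalent to the word problem of $\Gamma$.*
3. *If $\Gamma$ is accessible, the whole $\mathcal L$-theory of $G$ is Turing equivalent to the word problem.*

Here a group is *accessible* if it is the fundamental group of a finite graph of groups with finite edge groups and vertex groups with at most one end. Finitely presented groups are accessible [4]. Theorem 2 contains both decidability statements of Proposition 1.

We then answer the question above in the negative.

**Theorem 3.** *There is a finitely generated group with decidable word problem such that, for each of its Cayley graphs $G$, the problem $\mathsf{Sep}(G)$ is Turing equivalent to the halting problem.*

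For this group, each rank of separator logic is decidable, but their union is not.

**Our proof and related techniques.** For Theorem 2, we use a separation oracle to compute the nested family of cuts given by a theorem of Dicks and Dunwoody [3]. This family describes a tree whose nodes are unbreakable but may have infinite degree. Adapting the collapse argument of [17], we show that a set of bounded torso treewidth enters only boundedly many branches at each node.

Quantifying over such a set therefore amounts to choosing a subtree of bounded degree and making a first-order choice at each of its nodes. This reduces the theory to Rabin's theorem [15]. Kuske and Lohrey [10] proved a related transfer from first-order theories to chain quantifiers on tree iterations.

For Theorem 3, we modify Dunwoody's inaccessible group [5], which has an infinite sequence of splittings over finite subgroups. We assign one splitting to each Turing machine and destroy it if the machine halts. To keep the word problem decidable, we use the standard device of adding only relations longer than the halting time.

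**Organization of the paper.** Section 2 fixes notation. Section 3 constructs the decomposition, and Sections 4 and 5 translate $\mathcal L$ into MSO on a tree. We prove Theorem 2 in Section 6 and Theorem 3 in Section 7. Section 8 lists open questions.

## 2 Preliminaries

We write $[b]=\{1,\dots,b\}$. Theorem 2 is trivial for finite groups, so we assume throughout that $\Gamma$ is infinite.

### 2.1 Cayley graphs and cuts

**Cayley graphs.** Fix a finite generating set $S=S^{-1}$ with $1\notin S$. The Cayley graph $G$ has vertex set $V=\Gamma$ and edges $\{g,gs\}$ for $s\in S$. As a logical structure, it carries the relations $E_s=\{(g,gs):g\in\Gamma\}$. The group acts on it by left multiplication.

The atom $\mathsf{conn}(x,y;\bar z)$ is false if $x$ or $y$ occurs in $\bar z$. In particular, $\mathsf{conn}(x,x;z)$ means $x\neq z$, so the word problem reduces to $\mathsf{Sep}(G)$.

*Until the end of Section 6, all algorithms have an oracle for the word problem.* We say explicitly when they also use $\mathsf{Sep}(G)$.

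**Cuts.** For $A\subseteq V$, put $A^c=V\setminus A$, and let $\delta(A)$ be the set of edges between $A$ and $A^c$. We call $A$ a *cut* if $\delta(A)$ is finite, and we call $|\delta(A)|$ its *order*. A cut is *proper* if $A\ne\emptyset,V$. A *bond* is a proper cut with $G[A]$ and $G[A^c]$ connected.

The boundary of a cut $A$ is a disjoint union of boundaries of bonds. Up to complementation, $A$ is the symmetric difference of these bonds.

The *code* of a cut $A$ lists $\delta(A)$ and records whether $1\in A$. From the code we can test whether $g\in A$, by counting boundary edges on a path from $1$ to $g$. Hence we can compute translates and Boolean combinations of coded cuts, and test inclusion between them.

**Lemma 4.** *Relative to any oracle that solves the word problem, $\mathsf{Sep}(G)$ is decidable if and only if the codes of all cuts can be enumerated. Consequently, the Turing degree of $\mathsf{Sep}(G)$ does not depend on $S$.*

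*Proof.* Vertices $x,y$ outside a finite set $Z$ are disconnected in $G-Z$ exactly when some cut $A$ separates them and every edge of $\delta(A)$ meets $Z$. Given an enumeration of the cuts, search in parallel for such a cut and for a path.

Conversely, let $F$ be a finite nonempty set of edges, and let $Z$ be the set of their endpoints. Separation queries determine which neighbors of $Z$ are connected in $G-Z$. They therefore determine which vertices of $Z$ are connected in $G-F$. The set $F$ is the boundary of a cut exactly when contracting the components of $G-F$ leaves a bipartite multigraph, and we can test this.

Finally, changing generators does not change which sets are cuts. The new boundary lies within a fixed distance of the old one, so codes can be converted. ∎

**Nested cuts.** Two cuts $A,B$ are *nested* if one of $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ is empty. We use the following two results. Boolean combinations are always finite.

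**Proposition 5** (Dicks and Dunwoody [3, Theorem II.2.20]). *For every $n$, there is a $\Gamma$-invariant family of pairwise nested bonds of order at most $n$ such that every cut of order at most $n$ is a Boolean combination of its members.*

**Proposition 6** (Thomassen and Woess [21]; see also [3]). *The group $\Gamma$ is accessible if and only if, for some $n$, every cut of $G$ is a Boolean combination of cuts of order at most $n$.*

### 2.2 Treewidth and logic

**The logic $\mathcal L$.** For $Y\subseteq V$, the graph $\mathsf{torso}(G,Y)$ has vertex set $Y$. Two distinct vertices are adjacent in it if some path of $G$ joins them and has no internal vertex in $Y$.

The logic $\mathcal L$ has the atoms $x=y$, $E_s(x,y)$, $x\in X$, and $\mathsf{conn}(x,y;\bar z)$, Boolean connectives, vertex quantifiers, and set quantifiers $\exists_{\le w}X$ for integers $w\ge0$. The quantifier $\exists_{\le w}X$ ranges over the sets $X$, finite or infinite, that are contained in some $Y$ whose torso has treewidth at most $w$.

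We need two more known results. The first combines the computable bound on obstructions for treewidth [11] with the compactness theorem for treewidth (see [20]).

**Proposition 7.** *Given $w$, one can compute a finite set $\mathcal O_w$ of finite graphs such that a countable graph has treewidth at most $w$ if and only if it has no minor in $\mathcal O_w$.*

Let $\mathbb T$ be the tree of finite sequences of positive integers, with root $\varepsilon$, the prefix order, and the successor maps $u\mapsto ud$.

**Proposition 8** (Rabin [15]). *The MSO theory of $\mathbb T$ is decidable.*

## 3 Computing an unbreakable decomposition

### 3.1 Finding the cuts

The next lemma is the only step of our algorithm that uses the separation oracle. It is an effective form of the finiteness argument for small bonds in [21].

**Lemma 9.** *Given $n$ and an oracle for $\mathsf{Sep}(G)$, one can compute a finite set $\mathcal B_n$ of cuts of order at most $n$ that includes every bond of order at most $n$ with a boundary edge incident to $1$.*

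*Proof.* For each $s\in S$, run a branching procedure starting from $F=\{\{1,s\}\}$. If $|F|<n$ and the vertices $1,s$ are connected in $G-F$, find a path between them in $G-F$. Then branch over its edges, adding the chosen edge to $F$. The search tree is finite.

Output all cuts of order at most $n$ whose boundary occurs in the search. The required tests are available by the proof of Lemma 4.

Let $A$ be a bond of order at most $n$ with $\{1,s\}\in\delta(A)$. If $F\subsetneq\delta(A)$, then $G-F$ is connected, and the chosen path contains another edge of $\delta(A)$. Thus some branch reaches $\delta(A)$. ∎

**Tree systems.** A *tree system* is a finite list $(A_i)_{i\in I}$ of proper cuts, with an involution $i\mapsto\bar\imath$ on $I$, such that:

- $A_{\bar\imath}=A_i^c$ for every $i$;
- the list contains $\{1\}$; and
- the cuts in $\mathcal E=\{gA_i:g\in\Gamma,\ i\in I\}$ are pairwise nested.

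We call the cuts in $\mathcal E$ *members*. In particular, every singleton is a member.

**Lemma 10.** *Given $n$ and $\mathcal B_n$, one can compute a tree system, an expression for each cut in $\mathcal B_n$ as a Boolean combination of members, and an integer $M$ such that every cut of order at most $n$ is a Boolean combination of at most $M$ members.*

*Proof.* The family in Proposition 5 is a union of orbits of cuts in $\mathcal B_n$. It remains nested when we add complements and singletons. Hence some subset of $\mathcal B_n$, together with $\{1\}$ and all complements, is a tree system in which every cut of $\mathcal B_n$ has an expression.

We can test which of these finitely many candidates are tree systems. For proper cuts $A,B$, choose finite connected subgraphs $F_A,F_B$ containing their respective boundaries. Suppose that $F_A$ and $F_B$ are vertex-disjoint. After complementing the cuts if necessary, we have $V(F_A)\subseteq B^c$ and $V(F_B)\subseteq A^c$. No edge then leaves $A\cap B$, so this set is empty. It follows that $A$ and $gB$ are nested unless $F_A$ meets $gF_B$. This leaves finitely many $g$ to check.

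Search for the expressions in all valid candidates in parallel, and stop when one candidate has them all. A cut of order at most $n$ is a Boolean combination of at most $n$ translates of cuts in $\mathcal B_n$. We may therefore take $M$ to be $n$ times the maximum length of the expressions found. ∎

### 3.2 Stars

Fix a tree system from Lemma 10. A pair $(g,i)$ is a *name* of the member $gA_i$. Its *index* is $i$, and its *reverse* is $(g,\bar\imath)$.

**Observation 11.** *Each member has finitely many names. For distinct vertices $x,y$, the members that contain $x$ and omit $y$ form a finite chain. Both lists can be computed.*

*Proof.* A given edge belongs to $g\delta(A_i)$ for only finitely many pairs $(g,i)$, and we can list them. Apply this to a boundary edge of the given member, or to the edges of an $x$–$y$ path. Two nested cuts that both contain $x$ and omit $y$ are comparable. ∎

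The *children* of a member $A$ are the maximal members properly contained in $A$. By Observation 11, we can decide whether one member is a child of another. Distinct children of $A$ are disjoint by nestedness. If $|A|\ge2$, they cover $A$, because singletons are members and the chains in Observation 11 are finite.

The *star* $\mathrm{st}(A)$ consists of $A$ and the children of $A^c$. If $A^c$ is a singleton, this is the *trivial* star $\{A\}$. Otherwise, it partitions $V$ into at least three parts.

**Lemma 12.** *If $B\in\mathrm{st}(A)$, then $\mathrm{st}(B)=\mathrm{st}(A)$. Moreover, for every nontrivial star and every cut of order at most $n$, one side of the cut contains all but at most $M$ parts of the star.*

*Proof.* We may assume that $\mathrm{st}(A)$ is nontrivial. We claim that for every member $C$, one of $C,C^c$ is contained in a part of this star. By nestedness, one of them is contained in $A$ or in $A^c$. In the latter case, it is either contained in a child of $A^c$, or its complement equals $A$. This proves the claim.

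Let $B$ be a part and let $C\subsetneq B^c$ be a member. Since $C^c\supsetneq B$, the claim puts $C$ inside a part other than $B$. All these parts are properly contained in $B^c$. They are therefore exactly the children of $B^c$, which proves the first assertion.

Now express a cut of order at most $n$ using at most $M$ members. By the claim, we may assume that each of these members lies inside a part. The vertices of the remaining parts belong to none of them, so they all lie on the same side of the cut. ∎

## 4 Collapse to thin sets

Fix $k\ge1$, put $n=k|S|$, and take the tree system and the integer $M$ from Lemma 10. Set $D=k+nM$. A vertex set is *thin* if it meets at most $D$ parts of every star. Singletons are thin, as are subsets of thin sets.

**Lemma 13.** *If $\mathsf{torso}(G,Y)$ has treewidth smaller than $k$, then $Y$ is thin.*

*Proof.* Suppose otherwise, and select $N=D+1$ vertices of $Y$ in distinct parts of one star. Since $|S|\ge2$, we have $N>2M$.

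Take a tree decomposition of the torso with bags of size at most $k$, and assign each selected vertex to a node whose bag contains it. Let $Z$ be the bag at a centroid of these $N$ nodes, counted with multiplicity. Every component of $\mathsf{torso}(G,Y)-Z$ contains at most $N/2$ selected vertices. The same holds in $G-Z$, since a path between vertices of $Y$ induces a path in the torso.

There are at most $n$ components of $G-Z$, and each is a cut of order at most $n$. By Lemma 12, each contains either at most $M$ or at least $N-M>N/2$ selected vertices. The second case is impossible. Thus $N\le k+nM=D$, a contradiction. ∎

**Thin logic.** We define an auxiliary logic whose set variables range over thin sets. Its atoms are $x\in X$ and $y\in xC$, where $C$ is any fixed member, specified by a name. Taking $C=\{h\}$ expresses $y=xh$. In particular, thin logic defines equality and the relations $E_s$.

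**Lemma 14.** *Every $\mathcal L$-sentence of rank at most $k$ can be effectively translated into a sentence of thin logic with the same truth value in $G$.*

*Proof.* Let $Z=\{z_1,\dots,z_r\}$ with $r\le k$, and let $x,y\notin Z$. We claim that $x$ and $y$ are disconnected in $G-Z$ if and only if there are $i\in[r]$ and $B\in\mathcal B_n$ such that
$$z_iB\text{ contains exactly one of }x,y,\quad\text{and every edge of }\delta(z_iB)\text{ meets }Z.\tag{1}$$
Clearly, (1) implies that they are disconnected. Conversely, decompose the boundary of the component of $x$ into boundaries of bonds. One of these bonds separates $x$ from $y$. It has order at most $n$ and all its boundary edges meet $Z$, so it has the required form.

By Lemma 10, condition (1) is a Boolean combination of atoms of thin logic. We may therefore use $\mathsf{conn}$ with at most $k$ deleted vertices.

It remains to translate $\exists_{\le w}X$ for $w<k$. For a $k$-tuple $\bar z$, put
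$$\eta(x,\bar z,Y):=\ x\notin Y\ \wedge\ \bigwedge_i z_i\in Y\ \wedge\ \neg\exists y\,\bigl(y\in Y\wedge\mathsf{conn}(x,y;\bar z)\bigr).$$
This says that $\bar z$ lies in $Y$ and contains all neighbors of the component of $x$ in $G-Y$.

If $Y\neq\emptyset$ has a torso of treewidth at most $w$, then every $x\notin Y$ has such a tuple, because these neighbors form a clique in the torso. Whenever every $x\notin Y$ has such a tuple, torso adjacency is definable. Indeed, distinct $u,v\in Y$ are adjacent in the torso exactly when they are adjacent in $G$, or have respective neighbors $x,y$ with
$$\exists\bar z\,\bigl(\eta(x,\bar z,Y)\wedge\mathsf{conn}(x,y;\bar z)\bigr).$$

Let $\tau_w(Y)$ state that either $Y$ is empty, or every $x\notin Y$ has such a tuple and the torso has no minor in $\mathcal O_w$. The usual MSO formula for minor containment quantifies only over subsets of $Y$. Hence, for thin $Y$, Proposition 7 shows that $\tau_w(Y)$ holds exactly when the torso has treewidth at most $w$. By Lemma 13, we can replace $\exists_{\le w}X\,\psi$ by
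$$\exists Y\,\exists X\,\bigl(\tau_w(Y)\wedge X\subseteq Y\wedge\psi\bigr).\qquad∎$$

## 5 Compositionality

We now show that the truth of a formula of thin logic is determined, by an MSO condition on a tree, from first-order information about individual stars.

### 5.1 The theory of a star

For a star $\mathcal P$, let $\mathfrak F(\mathcal P)$ be the structure whose elements are the names of its parts. It has a unary predicate for each index. For every $h\in\Gamma$, it has a binary relation $R_h$ that holds between $(g,i)$ and $(g',j)$ when $g'=gh$. We write $\mathfrak F_i=\mathfrak F(\mathrm{st}(A_i))$.

Left multiplication by $g$ is an isomorphism from $\mathfrak F(\mathcal P)$ to $\mathfrak F(g\mathcal P)$. By Observation 11, we can compute a quantifier-free formula stating that two elements name the same member.

**Lemma 15.** *Given the tree system, an index $i$, and an FO sentence $\theta$, one can decide whether $\mathfrak F_i\models\theta$.*

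*Proof.* A trivial star gives a computable finite structure, so suppose that the star is nontrivial. Let $\Lambda$ be its stabilizer in $\Gamma$. If $(g,j)$ and $(g',j)$ belong to $\mathfrak F_i$, then $g'g^{-1}$ maps a part to a part, and hence lies in $\Lambda$ by Lemma 12. Thus every index that occurs has exactly $|\Lambda|$ names, and the parts form at most $|I|$ orbits under $\Lambda$.

Call two parts adjacent if an edge of $G$ joins them. This graph on the parts is connected and locally finite. Its neighborhoods can be computed by applying Observation 11 to boundary edges. Every orbit has a representative within distance $|I|$ of $A_i$, so we can determine which indices occur.

We next eliminate quantifiers. Equality is expressed by $R_1$ and agreement of indices. It suffices to eliminate $\exists y$ from a conjunction of literals in which every variable has a specified index. Let $j$ be the index of $y$. If $j$ does not occur, the formula is false. Literals of the form $R_h(y,y)$ are evaluated using the word problem. Since $R_h(y,x)$ is equivalent to $R_{h^{-1}}(x,y)$, two cases remain.

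- There is a positive literal $R_h(x,y)$, where $x$ has index $l$. Then $x=(g,l)$ forces $y=(gh,j)$. This name belongs to the structure exactly when $hA_j\in\mathrm{st}(A_l)$, which is decidable and independent of $g$. If the test fails, the formula is false. Otherwise, substitute for $y$, replacing $R_{h'}(y,x')$ by $R_{hh'}(x,x')$.
- All binary literals involving $y$ are negative. Each excludes at most one name of index $j$. We can discard them if $|\Lambda|$ exceeds their number.

Applied to $\theta$, this procedure yields a truth value and an integer $N$ such that the value is correct whenever $|\Lambda|>N$. Explore the star breadth-first until either more than $N$ names of index $i$ appear or the star is exhausted. In the first case, return the computed value. In the second, evaluate $\theta$ in the finite structure just found. ∎

### 5.2 Encoding thin sets

**Charts.** Fix $i_0$ with $A_{i_0}=V\setminus\{1\}$. A *$b$-chart* consists of a nonempty prefix-closed set $K\subseteq[b]^*$ and a name $f(u)$ for each $u\in K$. Write $A(u)$ for the member named by $f(u)$. We require that $f(\varepsilon)=(1,i_0)$, and that the members $A(ud)$ with $ud\in K$ are distinct children of $A(u)$.

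The root *represents* the vertex $1$. A node $u$ with $A(u)=\{x\}$ *represents* $x$. We call these the *vertex nodes*. Distinct vertex nodes represent distinct vertices.

The *local tuple* at $u\in K$ is $(y_0,\dots,y_b)$, where $y_0$ is the reverse of $f(u)$ and, for $d\in[b]$,
$$y_d=\begin{cases}f(ud)&\text{if }ud\in K,\\ y_0&\text{otherwise.}\end{cases}$$
It lies in $\mathfrak F(\mathrm{st}(A(u)^c))$. For an FO formula $\theta(y_0,\dots,y_b)$, let $P_\theta$ be the set of nodes whose local tuple satisfies $\theta$ in that structure.

**Observation 16.** *For every thin set $X$, every $b$-chart extends to a $(b+D)$-chart that represents all vertices of $X$, in such a way that every new node ends in a letter larger than $b$.*

*Proof.* Proceed level by level. At a node $u$, at most $D$ children of $A(u)$ meet $X$. Add names for the missing ones, using the letters $b+1,\dots,b+D$. Every $x\in X\setminus\{1\}$ is eventually represented, since the members that contain $x$ and omit $1$ form a finite chain. ∎

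**Lemma 17.** *Given a formula $\varphi$ of thin logic and $b\ge0$, one can compute a finite set $\Delta$ of FO formulas and an MSO formula $\varphi^b$ with the following property. For every $b$-chart and every assignment $\alpha$ of vertex nodes and sets of vertex nodes to the free variables of $\varphi$,*
$$G\models\varphi(\hat\alpha)\quad\Longleftrightarrow\quad\mathbb T\models\varphi^b\bigl(\alpha,K,(P_\theta)_{\theta\in\Delta}\bigr),$$
*where $\hat\alpha$ assigns the represented vertices and sets.*

*Proof.* We use induction on $\varphi$, for all $b$ simultaneously. The atom $x\in X$ and the Boolean connectives are immediate.

*The atom $y\in xC$.* By complementation, assume that $1\in C$. The atom is then true for $x=y$. Otherwise, let $u\neq v$ be the nodes representing $x$ and $y$.

Read names along the tree path from $u$ to $v$, taking $f(\cdot)$ on the way up and its reverse on the way down. Omit the highest node unless it is an endpoint. If $u$ is the root, we start with the reverse of $f(\varepsilon)$. If $v$ is the root, we end with $f(\varepsilon)$.

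The members named by this sequence increase from $\{x\}$ to $V\setminus\{y\}$. For consecutive names $p,q$, the names $p$ and the reverse of $q$ are entries of one local tuple and name distinct parts of its star. Hence no member lies strictly between the members named by $p$ and $q$. The sequence therefore names exactly the members that contain $x$ and omit $y$.

Compute the chain $\{1\}=C_0\subsetneq\dots\subsetneq C_\ell=C$ of all members between $\{1\}$ and $C$. Then $y\notin xC$ if and only if our sequence begins with names of $xC_0,\dots,xC_\ell$. Equivalently, it begins with a translate of one of the finitely many sequences of names of $C_0,\dots,C_\ell$. Here the translating element is necessarily $x$, since it maps $\{1\}$ to $\{x\}$.

Being such a translate is determined by the indices and by the quotients $g^{-1}g'$ of consecutive names $(g,i),(g',j)$. These conditions are tested by finitely many sets $P_\theta$ along a bounded initial segment of the path. They are thus expressible in MSO.

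*Quantifiers.* Let $\varphi=\exists X\,\psi$. A vertex quantifier is handled in the same way, with a singleton in place of $X$. Put $c=b+D$, and obtain $\psi^c$ and $\Delta'$ by induction. Enlarge $\Delta'$ to include all formulas "$y_d$ has index $i$".

For $J\subseteq[c]$ and $\Theta\subseteq\Delta'$, let $\lambda_{J,\Theta}(y_0,\dots,y_c)$ state that:

- $y_d=y_0$ for all $d\in[c]\setminus J$;
- the elements $y_d$ with $d\in J\cup\{0\}$ name distinct members; and
- the formulas of $\Delta'$ that hold are exactly those in $\Theta$.

Let $\Delta$ consist of all formulas
$$\chi_{J,\Theta}(y_0,\dots,y_b):=\exists y_{b+1}\cdots\exists y_c\ \lambda_{J,\Theta}.$$

The formula $\varphi^b$ guesses a prefix-closed set $K'$ with $K\subseteq K'\subseteq[c]^*$, sets $P'_\theta\subseteq K'$ for $\theta\in\Delta'$, and a set $X\subseteq K'$. For $u\in K'$, write $J(u)=\{d:ud\in K'\}$ and $\Theta(u)=\{\theta:u\in P'_\theta\}$. The formula checks three conditions.

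1. Every $u\in K$ belongs to $P_{\chi_{J(u),\Theta(u)}}$.
2. For every $u=vd\in K'\setminus K$, the set $\Theta(v)$ assigns a unique index $i$ to $y_d$, and $\lambda_{J(u),\Theta(u)}$ is satisfiable in $\mathfrak F_{\bar\imath}$ with $y_0$ of index $\bar\imath$.
3. The set $X$ consists of vertex nodes, and $\psi^c$ holds for $\alpha$, $X$, $K'$, and the sets $P'_\theta$.

A non-root vertex node is recognized by the index of $y_0$ in its label. Condition 2 refers to a finite table, which we compute by Lemma 15. Hence $\varphi^b$ is a computable MSO formula.

If a thin set witnesses $\varphi$, the extension in Observation 16 provides a successful guess.

Conversely, consider a successful guess. We extend $f$ to $K'$ level by level, so that the local tuple at each node $u$ satisfies $\lambda_{J(u),\Theta(u)}$. At a node of $K$, Condition 1 supplies the additional entries. At a new node $u$, the name $f(u)=(g,i)$ has already been chosen at its parent. Condition 2 supplies a suitable tuple with first entry $(g_0,\bar\imath)$ for some $g_0$. Translating it by $gg_0^{-1}$ gives a suitable tuple whose first entry is the reverse of $f(u)$.

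The result is a $c$-chart extending the given chart, and its labels are exactly the sets $P'_\theta$. We need the set represented by $X$ to be thin, so we add one more check to $\varphi^b$.

4. For every $u\in K'$, at most $D$ of the following sets meet $X$: the subtrees rooted at the children of $u$, and the set of nodes that are not proper descendants of $u$.

If $A(u)$ is not a singleton, this counts the parts of $\mathrm{st}(A(u)^c)$ met by the represented set. So Condition 4 holds for every thin set.

It also suffices. Every nontrivial star equals $\mathrm{st}(A^c)$, where $A^c$ is its part containing $1$. If $A$ contains a represented vertex $x$, it belongs to the chain of members that contain $x$ and omit $1$. Then $A=A(u)$ for some $u\in K'$, and Condition 4 applies. Otherwise, the represented set meets at most one part of the star.

The represented set is therefore thin. By Condition 3 and the induction hypothesis, it witnesses $\varphi$. ∎

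## 6 The decision algorithm

*Proof of Theorem 2.* Given a sentence of rank at most $k$, put $n=k|S|$ and proceed as follows.

1. Compute $\mathcal B_n$ by Lemma 9, and a tree system by Lemma 10.
2. Translate the sentence into a sentence $\varphi$ of thin logic by Lemma 14.
3. Compute $\varphi^0$ and $\Delta$ by Lemma 17.
4. Compute the sets $P_\theta$, for $\theta\in\Delta$, of the $0$-chart $K=\{\varepsilon\}$.
5. Evaluate $\varphi^0$ by Proposition 8.

Step 4 uses Lemma 15. The stabilizer of a star acts transitively on its names of any given index. Hence $\varepsilon\in P_\theta$ exactly when some name of index $\bar\imath_0$ satisfies $\theta$ in $\mathfrak F_{\bar\imath_0}$. All parameters in Step 5 are empty or equal to $\{\varepsilon\}$, so they are definable. Correctness follows from Lemmas 14 and 17.

Conversely, any separation query can be written as an $\mathcal L$-sentence. We quantify over a base vertex and follow the input words from it using the relations $E_s$. By transitivity, the choice of base vertex does not matter. This proves Item 1.

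For fixed $k$, the finite set $\mathcal B_n$ can be built into the algorithm, which then uses only the word problem. The word problem itself reduces to the FO theory. This proves Item 2.

Finally, let $\Gamma$ be accessible, and fix $n$ as in Proposition 6. Every cut is a Boolean combination of translates of the finitely many cuts in $\mathcal B_n$. We can therefore enumerate all cuts using only the word problem. By Lemma 4, $\mathsf{Sep}(G)$ reduces to the word problem, and Item 3 follows from Item 1. ∎

## 7 Undecidability on an inaccessible group

In this section, algorithms have no oracle. We use standard facts about amalgamated products [16, 19]: the normal form theorem, the Bass–Serre tree, and the residual finiteness of an amalgam of two finite groups.

### 7.1 The construction

**Dunwoody's finite groups.** We take the following building blocks from [5]. For $i\ge1$, let $H_i$ be the symmetric group on $\{-i,\dots,i\}$, and put $H_\omega=\bigcup_iH_i$. Let $H$ be the group of permutations of $\mathbb Z$ generated by $H_\omega$ and the shift $t$. Then $H=\langle H_1,t\rangle$. Put
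$$W_i=\mathbb F_2^{\{-i,\dots,i\}}\rtimes H_i.$$

Let $K_i\cong\mathbb Z/2\times H_i$ be the subgroup of $W_i$ generated by $H_i$ and the all-ones vector. We identify it with the subgroup of $W_{i+1}$ generated by $H_i$ and the indicator vector of $\{-i,\dots,i\}$. Inside $W_{i+1}$, we have
$$K_i\cap H_{i+1}=H_i\qquad\text{and}\qquad\langle K_i,H_{i+1}\rangle=W_{i+1}.\tag{2}$$
For the second equality, sums of permuted copies of the indicator vector give all vectors of weight two. The indicator vector itself has odd weight, so together they span the whole space.

**Encoding halting.** For $m\ge1$, let
$$L_m=W_{2m-1}*_{K_{2m-1}}W_{2m}.$$
This group is infinite and residually finite. Its word problem is decidable uniformly in $m$.

If the $m$th Turing machine does not halt on the empty input, put $B_m=L_m$. If it halts after exactly $T$ steps, let $B_m$ be a finite quotient of $L_m$ that kills no nontrivial product of at most $T+2$ elements of $W_{2m-1}\cup W_{2m}$. We take the first such quotient in a fixed effective enumeration, so it can be computed from $m$ and $T$.

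In both cases, $W_{2m-1}$ and $W_{2m}$ embed in $B_m$ and intersect in $K_{2m-1}$. Define
$$P_m=B_1*_{K_2}B_2*_{K_4}\cdots*_{K_{2m-2}}B_m,\qquad P=\bigcup_mP_m.$$
The subgroups $H_1\le H_2\le\cdots$ form a copy of $H_\omega$ in $P$. Our group is
$$\Gamma=P*_{H_\omega}H.$$
By (2) and induction, it is generated by $S=(W_1\setminus\{1\})\cup\{t,t^{-1}\}$. Let $G$ be the corresponding Cayley graph.

### 7.2 The word problem

**Lemma 18.** *The word problem of $\Gamma$ is decidable, even for words over $t^{\pm1}$ and the elements of all groups $W_i$.*

*Proof.* Given a word of length $\ell$ over $W_{2m-1}\cup W_{2m}$, simulate machine $m$ for $\ell$ steps. If it halts, compute the finite group $B_m$ and evaluate the word there. Otherwise, the word is trivial in $B_m$ exactly when it is trivial in $L_m$, whether or not the machine halts later. Thus the groups $B_m$ have uniformly decidable word problems.

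By the normal form theorem, we can solve the word problem in an amalgam if we can solve it in both factors, recognize elements of the amalgamated subgroup, and rewrite them from either factor into the other. For explicitly given finite subgroups, the last two tasks reduce to the first. This solves the word problem uniformly in the groups $P_m$, and hence in $P$.

An element of $H$ can be effectively written as $\sigma t^j$ with $\sigma\in H_\omega$. It belongs to $H_\omega$ exactly when $j=0$.

It remains to recognize $H_\omega$ inside $P$. Let $g\in P_m\cap H_{2m+2}$. Then
$$g\in P_m\cap B_{m+1}=K_{2m}\le W_{2m+1},$$
and so $g\in W_{2m+1}\cap W_{2m+2}=K_{2m+1}$. Applying (2) twice gives first $g\in H_{2m+1}$ and then $g\in H_{2m}$. Thus $P_m\cap H_{2m+2}=H_{2m}$ for every $m$.

Since the groups $P_m$ increase, repeated application gives $P_m\cap H_\omega=H_{2m}$. To test and rewrite an element of $P_m$, we compare it with the finitely many elements of $H_{2m}$. ∎

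### 7.3 The separation problem

Fix $m$, and define the finite vertex sets
$$K=K_{2m-1},\qquad X=KW_1\setminus K,\qquad Y=Kt\cup Kt^{-1}.$$
Since $t\notin P$, the set $Y$ is disjoint from $K$. By Lemma 18 and exhaustive search, we can compute words over $S$ for the elements of all three sets.

**Lemma 19.** *There is a path from $X$ to $Y$ in $G-K$ if and only if machine $m$ halts.*

*Proof.* Let $\widetilde\Gamma$ be constructed like $\Gamma$, but with $L_m$ in place of the single factor $B_m$. Let $\pi\colon\widetilde\Gamma\to\Gamma$ be the quotient map. Splitting the chain of amalgams at $K$ gives
$$\widetilde\Gamma=U*_KU',$$
where $U$ is generated by $W_1,\dots,W_{2m-1}$, and $U'$ is generated by $H$ and the groups $W_i$ with $i\ge2m$. This decomposition is valid because the groups $W_i$ with $i\ge2m$ already contain all of $H_\omega$.

The Bass–Serre tree of this amalgam has the cosets $gK$ as its edges. The endpoints of $gK$ are $gU$ and $gU'$.

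*Suppose that the machine does not halt.* Then $\widetilde\Gamma=\Gamma$. Deleting the edge $K$ splits the tree into two components. Assign each $g\notin K$ to the component containing the edge $gK$.

Every $s\in S$ lies in $U$ or $U'$, so the edges $gK$ and $gsK$ share an endpoint. The assignment is therefore constant along paths of $G-K$. Elements of $X$ are assigned to the side of $U$, and elements of $Y$ to the side of $U'$. Hence there is no path from $X$ to $Y$.

*Suppose that the machine halts.* As $B_m$ is finite, there is a nontrivial $\nu\in L_m\cap\ker\pi$. Choose one with a shortest reduced expression
$$\nu=g_1\cdots g_r,$$
whose factors alternate between $W_{2m-1}\setminus K$ and $W_{2m}\setminus K$. We have $r\ge2$, since both finite groups embed in $B_m$. Moreover, $r$ is even, as otherwise conjugation by $g_1$ would shorten the expression.

Call an edge $gK$ of the tree *marked* if $\pi(g)\in K$. The edges
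$$K,\quad g_1K,\quad g_1g_2K,\quad\dots,\quad\nu K$$
form a path whose first and last edges are marked. No other edge of this path is marked. Indeed, if $\pi(g_1\cdots g_j)=z\in K$ with $0<j<r$, then $g_1\cdots g_{j-1}(g_jz^{-1})$ is a shorter nontrivial element of $L_m\cap\ker\pi$.

Since $r$ is even, exactly one of $g_1,g_r$ belongs to $U$. The path from the vertex $U$ to the vertex $\nu U$ is thus obtained by removing exactly one of the two end edges. It has exactly one marked edge. Consequently, every walk in the tree from $U$ to $\nu U$ traverses marked edges an odd number of times.

Write $\nu=s_1\cdots s_\ell$ over $S$, which also generates $\widetilde\Gamma$, and put $h_j=s_1\cdots s_j$. This word defines a walk in the tree through the vertices $h_jU$. The walk stays in place when $s_j\in W_1$. When $s_j=t^{\pm1}$, it traverses the two edges $h_{j-1}K$ and $h_jK$.

Now consider the closed walk $\pi(h_0),\dots,\pi(h_\ell)$ in $G$, which starts and ends at $1\in K$. A step labeled $t^{\pm1}$ has at most one endpoint in $K$. By the parity statement above, an odd number of these steps enter or leave $K$.

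Each maximal subwalk outside $K$ is preceded by one step leaving $K$ and followed by one step entering it. For some such subwalk, exactly one of these two steps is therefore labeled $t^{\pm1}$, while the other has its label in $W_1$. This subwalk joins $X$ and $Y$ in $G-K$. ∎

*Proof of Theorem 3.* The group $\Gamma$ is finitely generated, and its word problem is decidable by Lemma 18. Lemma 19 reduces each instance of the halting problem to finitely many separation queries. Conversely, $\mathsf{Sep}(G)$ is computably enumerable, since we can search for a path. Lemma 4 extends the conclusion to every finite generating set. ∎

The example also shows that the counting result of [2] does not extend to Cayley graphs with infinitely many ends.

**Corollary 20.** *For this graph $G$, the number of infinite components of $G-Z$ is not a computable function of the finite set $Z$.*

*Proof.* Suppose that we know this number $c$, and let $x,y\notin Z$. Explore $G-Z$ in parallel from $x$, $y$, and all neighbors of $Z$. Merge explorations when they meet, and retire an exploration when it exhausts a finite component.

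Eventually exactly $c$ explorations remain active. At that point each infinite component contains exactly one of them, and every finite component has been exhausted. We then know whether $x$ and $y$ are connected. Computing $c$ would thus decide $\mathsf{Sep}(G)$. ∎

## 8 Research directions and open questions

Theorems 2 and 3 locate the difficulty of $\mathcal L$ on Cayley graphs in a single task: listing the bonds of order at most $n$, uniformly in $n$. We close with three questions that our arguments do not settle.

1. **Disjoint paths.** Does Item 3 of Theorem 2 remain true with the disjoint-paths predicates of [18]? Cuts alone do not determine these predicates, because planarity also obstructs linkages.

2. **Other Turing degrees.** Does every computably enumerable degree occur as the degree of $\mathsf{Sep}(G)$ for a group with decidable word problem? Our construction can encode any computably enumerable set, but a matching upper bound would need control of all its cuts.

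3. **Complexity.** For a fixed accessible group, how much harder than the word problem can the separation problem be?
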